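# Determination of sizes of optimal three-dimensional optical orthogonal codes of arbitrary weight with the AM-OPP restriction

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study three-dimensional $(u\times v\times w,k,\lambda)$ optical orthogonal codes with at most one pulse per wavelength/time plane (AM-OPP 3-D OOCs) through the equivalent $w$-cyclic packings. Several kinds of absorbers are constructed for these packings, uniformly in $u\ge k$, $v$ and $w$. As a consequence, for every weight $k\ge3$ and all but finitely many triples $(u,v,w)$, the size of an optimal code with $\lambda=1$ is determined. It is the Johnson bound, or one less in three explicit cases. For every $\lambda\le k-2$ we also decide, again with finitely many exceptions, when a perfect code exists.

## 1 Introduction

Optical orthogonal codes (OOCs) supply the signature sequences in optical code-division multiple access. The codes of Chung, Salehi and Wei [4] spread pulses over time only. The three-dimensional codes of Kim, Yu and Park [13] spread them over $u$ spatial channels, $v$ wavelengths and $w$ time slots.

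A *3-D $(u\times v\times w,k,\lambda)$-OOC* is a family of $u\times v\times w$ $(0,1)$ arrays of weight $k$, called *codewords*, such that
$$\sum_{i,j,l}a(i,j,l)\,b(i,j,l+\tau)\le\lambda$$
for any codewords $a,b$ and any $\tau\in Z_w$, unless $a=b$ and $\tau=0$. It has the *AM-OPP* property if each codeword has at most one pulse for each value of $i$. We assume throughout that $u\ge k\ge\lambda+2\ge3$, and write $\Phi(u\times v\times w,k,\lambda)$ for the largest size of an AM-OPP code. A code of this size is *optimal*. A code with $v^{\lambda+1}w^\lambda\binom u{\lambda+1}/\binom k{\lambda+1}$ codewords is *perfect*.

For $\lambda=1$, define integers $r,\rho,J,\sigma$ by
$$(u-1)vw=(k-1)r+\rho,\quad 0\le\rho<k-1,\qquad uvr=kJ+\sigma,\quad 0\le\sigma<k.$$
Then $J$ is the Johnson bound on $\Phi(u\times v\times w,k,1)$, see [15]. Put $J^*=J-1$ if $\rho=0$ and one of the following holds, and $J^*=J$ otherwise.

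- **(E1)** $u=k$, $v$ is odd and $w$ is even.
- **(E2)** $\sigma>0$ and $(\sigma-1)w<k-1$.
- **(E3)** $k$ is odd, $w\equiv2\pmod4$, $\binom\sigma2+v\binom u2$ is odd, and either $\sigma=0$ or $(\sigma-1)w=k-1$.

Shum [15] characterised the perfect codes with $k=3$ and $\lambda=1$. L. Wang and Chang then determined the optimal ones. In the above notation their result reads as follows.

**Theorem 1.1** [18, 19]. *$\Phi(u\times v\times w,3,1)=J^*$ for all $u\ge3$, $v$ and $w$.*

Less is known for larger weights. For $v=1$, semi-cyclic group divisible designs give perfect codes of weight four, and of any weight when $w$ is odd and $u$ is large [16, 17]. Weight four with $\lambda=2$ is studied in [8]. When $w=1$ there is no cyclic action: Caro and Yuster [2] found $\Phi(u\times1\times1,k,1)$ for large $u$, and Keevash [11] proved the existence of large group divisible designs. Recently Chee [3] showed that the Johnson bound is attained up to a factor $1-o(1)$ for $v=1$ and all $k,\lambda$.

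We prove the following exact results. In both, it suffices that any one of $u,v,w$ is large.

**Theorem 1.2.** *For every $k\ge3$ there is $n_0(k)$ such that $\Phi(u\times v\times w,k,1)=J^*$ whenever $u\ge k$ and $uvw\ge n_0(k)$.*

**Theorem 1.3.** *Put $t=\lambda+1$, $s_0=k+t-u$ and $b_i=(vw)^{t-i}\binom{u-i}{t-i}/\binom{k-i}{t-i}$ for $0\le i\le t$. For $uvw\ge n_0(k)$, a perfect AM-OPP 3-D $(u\times v\times w,k,\lambda)$-OOC exists if and only if $b_0/w,b_1,\dots,b_{t-1}$ are integers and neither of the following holds.*

- **(P1)** *$v$, $k-t$ and $\binom ut$ are odd, and $w\equiv2\pmod4$.*
- **(P2)** *$v$ is odd, $w$ is even, $s_0$ is even and positive, $b_{s_0}$ is odd, and either $s_0=2$ or $w\equiv2\pmod4$.*

The proofs follow the scheme of reserving, absorbing and nibbling due to Delcourt and Postle [6] and Keevash [12]. The main new difficulties are that the cyclic group may be almost as large as the point set, and that for $u<k+t$ the local decoders of [12] do not exist.

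Section 2 translates the problem into design theory. Sections 3 and 4 construct the auxiliary designs. Section 5 proves the two theorems, and Section 6 contains some remarks.

## 2 Combinatorial description

Put $t=\lambda+1$, $\kappa=\binom kt$, $g=vw$, $n=ug$, $\Gamma=Z_v\times Z_w$ and $G=\{0\}\times Z_w$. We fix $k$ and take $n$ large. Implied constants do not depend on $u,v,w$, and $\tilde O$ hides powers of $\log n$. Chernoff's inequality is always combined with a union bound over polynomially many events.

The *points* are the elements of $[u]\times\Gamma$, and the *groups* are the sets $\{i\}\times\Gamma$. A set is *transversal* if it meets each group at most once. Its *type* is the set of indices of the groups it meets. Transversal sets of sizes $k$, $t$ and $t-1$ are called *blocks*, *edges* and *faces*. The group $G$ acts freely on nonempty transversal sets by translation. The words *orbit* and *invariant* refer to $G$ unless another group is named.

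We identify multisets with vectors, and $|z|$ is taken entrywise. Let $E$ be the set of all edges, and $\partial B$ the set of edges in a block $B$. The *development* of a vector $z$ is $\bar z=\sum_{h\in G}hz$. A *$w$-cyclic packing* is a set $\mathcal B$ of *base blocks* with $\partial\bar{\mathcal B}\le E$, and its *leave* is $E-\partial\bar{\mathcal B}$.

The supports of AM-OPP codewords are blocks, and the correlation condition says that no two of their translates share an edge. Hence AM-OPP codes are the same as $w$-cyclic packings (compare [18]), and perfect codes are those with empty leave.

Let $\Lambda$ be the lattice spanned by the vectors $\partial B$, and $\bar\Lambda=\{\bar z:z\in\Lambda\}$. For a vector $z$ on edges, let $\Delta(z)$ be the maximum over faces $f$ of $\sum_{e\supset f}|z(e)|$. Both main theorems rest on the following result, proved in Section 5.1.

**Theorem 2.1.** *Fix $0<\varepsilon<1$ and let $n$ be large. If $L$ is an invariant set of edges with $\Delta(L)\le n^{1-\varepsilon}$ and $E-L\in\bar\Lambda$, then $L$ is the leave of a $w$-cyclic packing.*

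Each edge lies in the same number $d=\Theta(n^{k-t})$ of blocks. We use two counting facts.

- **(C1)** The edges through a transversal $j$-set, $j<t$, have total $|z|$-weight at most $\Delta(z)n^{t-1-j}$. Also $\Delta(\bar z)\le\|z\|_1$.
- **(C2)** Among the blocks through a given face or edge $f$, a proportion $O(1/n)$ contain a member of a given edge orbit that does not contain $f$ as a member.

For (C2), if the two types meet, then only one member of the orbit can share a block with $f$. Otherwise there are $w\le n$ members, each with $t\ge2$ points outside $f$.

**Lemma 2.2** [10, 20, 21]. *Let $\mathsf W$ be the inclusion matrix of $t'$-subsets versus $k'$-subsets of a $u'$-set, where $t'\le k'\le u'$.*

*(1) If $u'\ge k'+t'$, an integer vector is in the integer image of $\mathsf W$ if and only if its degree at every $i$-set, $0\le i\le t'$, is divisible by $\binom{k'-i}{t'-i}$. In particular, $\mathsf W$ is nonsingular when $u'=k'+t'$.*

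*(2) The eigenvalues of $\mathsf W\mathsf W^{\top}$ are $\binom{k'-j}{t'-j}\binom{u'-t'-j}{k'-t'}$ for $0\le j\le\min(t',u'-t')$.*

We now describe $\Lambda$. Write $[x]$ for the basis vectors of $\mathbb Z[\Gamma]$, put $x^*=[x]-[0]$, and let $I$ be the span of the $x^*$. For $S\subseteq[u]$ with $|S|\le t$, let $\partial_S$ send each $k$-set $K$ with $S\subseteq K\subseteq[u]$ to the sum of the $t$-sets $T$ with $S\subseteq T\subseteq K$. Let $W_S$ be its integer image. For $S'\supseteq S$, the restriction $\zeta\mapsto\zeta|_{S'}$ to the sets $T\supseteq S'$ maps $W_S$ into $W_{S'}$.

For $\theta\in I^{\otimes S}$ and $p\in\Gamma^u$, let $\langle\theta,\zeta\rangle_p$ be the vector on edges whose part of type $T\supseteq S$ is $\zeta(T)\,\theta\otimes\bigotimes_{i\in T\setminus S}[p_i]$. We omit $p$ when $p=0$. Expand each coordinate by $\mathbb Z[\Gamma]=\mathbb Z[0]\oplus I$. Since summing over a coordinate kills $I$, we obtain
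$$\Lambda=\bigoplus_{|S|\le t}\langle I^{\otimes S},W_S\rangle,\qquad \langle\theta,\zeta\rangle_p=\sum_{S'\supseteq S}\Big\langle\theta\otimes\bigotimes_{i\in S'\setminus S}p_i^*,\ \zeta|_{S'}\Big\rangle.\tag{1}$$
Let $\Lambda_s$ be the sum of the terms with $|S|\ge s$; it is invariant. If $z\in\Lambda_s$ and $|S|=s$, the $S$-term of $z$ is given by the *$S$-marginals* of $z$, obtained by summing each type $T\supseteq S$ over the coordinates outside $S$.

## 3 Private absorbers

A *gadget* is a hypergraph with $O(1)$ vertices. Some vertices are points, called *roots*, and the others are *new*. Every vertex has a colour in $[u]$, the colour of a root being the index of its group. Every edge of a gadget has $t$ distinct colours and contains a new vertex.

Any $k$ vertices of distinct colours are again called a block, and a disjoint union of sets $\partial B$ is called *decomposable*. A *support* of a gadget is a nonempty multiset of $O(1)$ members of $E$ such that the roots on any edge of the gadget lie in one of these members.

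For each set of colours, fix a partition of $[u]$ into nearly equal classes, with one of the colours in each class. A *placement* of a gadget sends each new vertex to a point whose group is in the class of its colour. Thus each new vertex has $\Theta(n)$ possible positions, and edges and blocks are sent to edges and blocks.

**Lemma 3.1.** *Let $0<\gamma\le1$ and $\log^2n\le D=o(\gamma^2n)$. Take a list of gadgets whose supports have sum $z$, and an invariant set $F$ of edges, with $\Delta(\bar z),\Delta(F)\le D$. Suppose that for each gadget a proportion at least $\gamma$ of the placements is allowed. Then there are allowed placements in which all edges lie in distinct orbits outside $F$, and the development of these edges has $\Delta=O(D/\gamma)$.*

**Proof.** Treat the gadgets in turn. Choose each placement uniformly among the allowed ones that use distinct orbits, none in $F$ and none used earlier. Stop if the development of the used edges has $\Delta>CD/\gamma$, where $C$ is a large constant.

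Before we stop, a given edge is forbidden or used in a proportion $O(CD/(\gamma n))$ of all placements, as we see by fixing all but one of its new vertices. Two given edges share an orbit in a proportion $O(1/n)$. Indeed, if one has a new vertex that the other lacks, this vertex has at most one bad position. If they have the same new vertices, a translation taking one to the other fixes a point, which is impossible. So a proportion at least $\gamma/2$ of the placements is available.

Fix a face $f$, and consider a $(t-1)$-subset of a gadget edge that contains $j$ roots. If $j\ge1$, it can land in the orbit of $f$ only if its roots form a translate of a subset of $f$. By (C1) this occurs in $O(Dn^{t-1-j})$ gadgets, and the conditional probability is then $O(n^{j+1-t}/\gamma)$. If $j=0$, there are at most $Dn^{t-1}/w$ gadgets, and the probability is $O(wn^{1-t}/\gamma)$.

Hence the degree of $f$ is a sum of bounded increments whose conditional expectations total $O(D/\gamma)$, independently of $C$. By the martingale form of Chernoff's inequality, with high probability we never stop. □

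**Lemma 3.2.** *For gadgets of a given bounded size there is a constant $C$ with the following property. Form $X$ by choosing edge orbits independently with probability $p$, where $n^{-1/C}\le p\le1/2$. With high probability $\Delta(X)\le2pn$, and for every gadget a proportion at least $p^C$ of the placements has all its edges in $X$.*

**Proof.** Place the new vertices one at a time. Each position for the next vertex completes $O(1)$ edges, and each orbit arises from $O(1)$ positions. So there are $\Omega(n)$ positions that succeed independently, each with probability at least $p^{O(1)}$. Chernoff's inequality gives both claims. □

A *token* at an edge $e$ is a set $\partial B-e$, where $B\supset e$ is a block. It may be regarded as a gadget with roots and support $e$. The next two constructions are coloured versions of those of Delcourt, Kelly and Postle [5].

**Construction 3.3** (Boosters and hinges).

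*(1) For a block $B$ there is a gadget $\Omega$ with roots $B$, containing disjoint tokens $\tau_e=\partial B_e-e$ for $e\in\partial B$, such that $B_e\cap B=e$ and both $\Omega$ and $\Omega-\sum_e\tau_e$ are decomposable.*

*(2) Let $\tau,\tau'$ be tokens at $e$ whose blocks $B,B'$ meet only in $e$. There is a gadget $\Upsilon$ with roots $B\cup B'$ such that $\Upsilon+\tau$ and $\Upsilon+\tau'$ are decomposable. The roots on any of its edges lie in $B$ or in $B'$.*

**Proof.** (1) Fix a prime $q\ge k$. The complete $k$-partite $t$-graph on $[k]\times\mathbb F_q$ is decomposed by the graphs of the polynomials of degree less than $t$. It is also decomposed by the graphs of the monic polynomials of degree $t$. Identify $B$ with the zero polynomial, colour each part like its vertex in $B$, and delete $\partial B$. Let $B_e$ be the member of the second decomposition that contains $e$. It meets $B$ in at most $t$ vertices.

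(2) Match $B\setminus e$ with $B'\setminus e$ so that vertices of equal colour are matched. Take boosters $\Omega,\Omega'$ for $B,B'$, and identify their blocks $B_e,B'_e$ along this matching, keeping the colours of $B_e$. Different parts still have disjoint sets of colours. Put $\Upsilon=\Omega+\Omega'-\tau_e$. Then $\Upsilon+\tau=(\Omega+\partial B-\partial B_e)+\Omega'$ is decomposable, and similarly for $\tau'$. □

**Construction 3.4** (Absorber Construction-I). *Suppose that $Z=\partial y$ is a nonempty set of edges, where $y$ is an integer vector with $\|y\|_1=O(1)$. Then there is a gadget $A$ with support $\partial|y|$ such that $A$ and $A+Z$ are decomposable.*

**Proof.** Write $y$ as a signed list of blocks, and take a booster for each. At each edge $e$, the positive boosters have $Z(e)$ more tokens than the negative ones. Pair each negative token with a different positive token, and attach a hinge to each pair. Let $A$ be the union of the boosters and hinges.

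To decompose $A$, let the negative boosters give their tokens to the hinges. To decompose $A+Z$, let the positive boosters do so. Each unpaired token then forms a block with its edge of $Z$. □

We call $A$ a *private absorber* for $Z$.

## 4 Integral absorbers

Let $X$ be an invariant set of edges. An *integral absorber* for $X$ is a multiset $Q$ of blocks such that every $Y\subseteq X$ with $Y\in\bar\Lambda$ equals $\partial\bar y$ for an integer vector $y$ with $|y|\le Q$.

**Theorem 4.1.** *For each $0<\varepsilon<1$ there is $\varepsilon'>0$ such that, if $\Delta(X)\le n^{1-\varepsilon}$, then $X$ has an integral absorber $Q$ with $\Delta(\partial\bar Q)\le n^{1-\varepsilon'}$.*

### 4.1 The case of $u\ge k+t$

We adapt Keevash's method of generating modulo a constant and then decoding locally [12]. Let $N$ be the absolute determinant of the matrix in Lemma 2.2 with $(u',k',t')=(k+t,k,t)$. A set of blocks *generates* $B$ if $\partial\bar B$ is, modulo $N$, an integer combination of their developed boundaries.

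*Step 1.* Add to $X$ a set given by Lemma 3.2 for tokens, boosters and hinges, with $p$ a small negative power of $n$. We obtain $X_1\supseteq X$ with $\Delta(X_1)\le n^{1-2\delta}$ for some $\delta>0$. Let $\Lambda'$ be spanned by the $\partial\bar B$ with $\partial B\subseteq X_1$. We claim that every $Y\in\bar\Lambda$ supported on $X_1$ lies in $\Lambda'$.

For any edge $e$, choose a token $\tau\subseteq X_1$ at $e$ and put $\varphi(e)=-\bar\tau+\Lambda'$. Two tokens whose blocks meet only in $e$ give the same value, as we see by placing a hinge in $X_1$. Any two tokens can be compared with a third in this way. So $\varphi$ is well defined and constant on orbits.

Placing a booster in $X_1$ shows that $\varphi(\partial B)=0$ for every block $B$. Also $\varphi(e)=\bar e+\Lambda'$ for $e\in X_1$. If $Y=\bar z$ with $z\in\Lambda$, it follows that $Y+\Lambda'=\varphi(z)=0$.

*Step 2.* By Lemma 3.1, place $m=\lceil n^\delta\rceil$ tokens at one edge from each orbit in $X_1$. Let $Q_0$ be the set of their blocks, so $\Delta(\partial\bar Q_0)=O(n^{1-\delta})$.

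Fix a block $B$ with $\partial B\subseteq X_1$. For $i\le m$, let $Z_i=\sum_{e\in\partial B}\partial B_{e,i}-\partial B$ be the union of the $i$-th tokens at its edges, suitably translated. Place private absorbers $A_i$ for the $Z_i$, using Lemma 3.1. The sets $E_i=A_i+Z_i$ have size $O(1)$ and share no orbits. Let $\mathcal B_i$ consist of the blocks in the decompositions of $A_i$ and $E_i$. Then $Q_0\cup\mathcal B_i$ generates $B$, for every $i$.

*Step 3.* Let $p=n^{-\alpha}$, with $\alpha>0$ small. Form $X'$ by choosing edge orbits with probability $p$. Form $Q'$ by choosing each block orbit inside $X'$ with probability $q=p^{1-\kappa}(\log n)/d$. Call a block *bad* if $Q'$ does not generate it.

Reveal $Q'$ one orbit at a time. An orbit that is not yet generated is chosen with probability $q$, and then it at least doubles the span modulo $N$. So the expected number of bad block orbits inside $X'$ is at most $p|E|\log_2N/(qw)$. There are $d|E|/(\kappa w)$ block orbits, and the symmetries of the construction are transitive on them. Hence, for any block $B'$,
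$$\Pr(B'\text{ is bad}\mid\partial B'\subseteq X')=O(1/\log n).$$
Conditioning on further edges being in $X'$ can only lower this probability.

The events $E_i\subseteq X'$ are independent, and their expected number $\mu\ge mp^{O(1)}$ tends to infinity. So at least $\mu/2$ of them occur with high probability. The expected number that occur with a bad block in $\mathcal B_i$ is $o(\mu)$. Thus $Q_0\cup Q'$ generates $B$ with probability $1-o(1)$.

Let $\xi$ be the number of blocks of $\bar Q'$ through a given face. Given that $j\le\log^2n$ specified blocks are present, (C2) bounds the expectation of $\xi$ by $j+O(dn)\,q\,(p^\kappa+j/n)=O(pn\log n)$. So $\mathbb E\xi^j\le(O(pn\log n))^j$ for such $j$. By Markov's inequality, $\xi=O(pn\log n)$ except with superpolynomially small probability.

Now add $\lceil\log^2n\rceil$ independent copies of $Q'$ to $Q_0$. With high probability the resulting set $Q_1$ generates every block inside $X_1$, and $\Delta(\partial\bar Q_1)\le n^{1-\varepsilon_1}$ for some $\varepsilon_1>0$.

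*Step 4.* By Steps 1 and 3, each $Y$ in question is $\partial\bar y+NY'$, where $0\le y\le NQ_1$ and $Y'$ is an invariant integer vector with $|Y'|\le X+\partial\bar Q_1$. If $k$ new vertices of further distinct colours are added to an edge $e$, then $Ne$ is the boundary of a bounded integer combination of blocks in this $(k+t)$-set. By Lemma 3.1, place $(X+\partial\bar Q_1)(e)$ such gadgets at one edge $e$ of each orbit. Their blocks, with these bounded multiplicities, together with $NQ_1$ form the required $Q$. □

### 4.2 The case of $u<k+t$

Now $u$ is bounded and $g=\Theta(n)$. An *$S$-cube* is a symbol $c(p,p')$ with $p,p'\in\Gamma^S$. Its *value* is $\bigotimes_{i\in S}([p_i]-[p'_i])$, and the points in this expansion are its *corners*. Every $f\in I^{\otimes S}$ is the value of $\sum_pf(p)c(p,p')$ for any fixed $p'$. Hence it is also the value of
$$x_f=g^{-|S|}\sum_{p,p'}f(p)\,c(p,p').$$

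Let $\Sigma$ be the list of the elements $(2^i,0)$ with $2^i\le v$ and $(0,2^i)$ with $2^i\le w$. An *elementary* $S$-cube is a pair $(p,a)\in\Gamma^S\times\Sigma^S$, standing for $c(p+a,p)$. By binary expansion, every cube subdivides into $\tilde O(1)$ elementary cubes, in a way that commutes with translations.

Let $H$ be a subgroup of $\Gamma^S$ containing the diagonal copy of $G$. An $H$-set is *small* if $H$ acts freely with $\tilde O(1)$ orbits. A linear map is *short* if it commutes with $H$ and sends each basis vector to an integer vector of $\ell_1$-norm $\tilde O(1)$.

**Lemma 4.2.** *Let $S\ne\emptyset$, let $\mathcal Q$ be a small $H$-set, and let $R$ be a short map from combinations of $S$-cubes to $\mathbb Z[\mathcal Q]$. Every $f\in I^{\otimes S}$ is the value of an integer combination $y$ of cubes with $\|\overline{Ry}-Rx_{\bar f}\|_\infty=\tilde O(1)$.*

**Proof.** Let $y_0$ be any integer combination with value $f$. The cubes $c(p,0)$ with all $p_i\ne0$ have independent values, and every cube has the value of a signed sum of at most $2^{|S|}$ of them. So $y_0-x_f$ is a real combination of integer relations $\varrho$ with $\|\varrho\|_1\le2^{|S|}+1$.

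Let $\mathcal V$ be the set of the vectors $\overline{R\varrho}$, with coordinates indexed by the orbits of $G$ in $\mathcal Q$. It is $H$-invariant, and its members have $\ell_1$-norm $\tilde O(1)$. Let $\mathcal V_a$ consist of the members that are nonzero in coordinate $a$. On the span of $\mathcal V$, put $\mathsf A=\sum_{\xi\in\mathcal V}\xi\xi^\top$ and $\mathsf A_a=\sum_{\xi\in\mathcal V_a}\xi\xi^\top$.

The numbers $\xi^\top\mathsf A^{-1}\xi$ sum to the dimension of the span, which is $\tilde O(|H|/w)$. So $\sum_a\operatorname{tr}(\mathsf A^{-1}\mathsf A_a)=\tilde O(|H|/w)$. Each $H$-orbit of coordinates has size $|H|/w$, so each of these traces is $\tilde O(1)$.

Choose a basis $\beta\subseteq\mathcal V$ of the span with probability proportional to its squared volume. The Cauchy–Binet formula gives
$$\mathbb E\,2^{|\beta\cap\mathcal V_a|}=\det(\mathsf A+\mathsf A_a)/\det\mathsf A\le\exp\operatorname{tr}(\mathsf A^{-1}\mathsf A_a).$$
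Hence some $\beta$ has $|\beta\cap\mathcal V_a|=\tilde O(1)$ for all $a$. Expand $\overline{Ry_0}-Rx_{\bar f}$ in $\beta$. Subtract from $y_0$ the corresponding relations, multiplied by the integer parts of the coefficients. □

For a type $T=\{1,\dots,t\}$ we use the group
$$H=\{p\in\Gamma^T:p_1+\dots+p_{t-1}=(t-1)p_t\}.$$
It contains $G$ and has order $g^{t-1}$. For each proper subset $S$ of $T$, its projection to $\Gamma^S$ has bounded index.

**Lemma 4.3.** *There are small $H$-sets $\mathcal G,\mathcal Q$ and short maps*
$$\phi:\mathbb Z[\Gamma^T]\to\mathbb Z[\mathcal G],\qquad\pi:\mathbb Z[\mathcal G]\to\mathbb Z[\Gamma^T],\qquad\psi:\mathbb Z[\mathcal Q]\to\mathbb Z[\mathcal G]$$
*such that $1-\pi\phi$ and $\pi\psi$ take values in $I^{\otimes T}$. Moreover, every $x\in\mathbb Z[\mathcal G]$ with $\pi x\in I^{\otimes T}$ equals $\psi y$ for some $y$ with $\|y\|_1=\tilde O(\|x\|_1)$.*

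**Proof.** Take a union $P$ of $O(1)$ cosets of $H$ that projects onto $\Gamma^S$ for every proper $S\subset T$. An *$S$-box* is the value of an $S$-cube tensored with a point of $\Gamma^{T\setminus S}$. Put $\mathcal G_S=P\times\Sigma^S$, and let $\mathcal G$ be the disjoint union of the $\mathcal G_S$ over the proper subsets $S$. Members of $\mathcal G_S$ have *level* $|S|$. Let $\pi(p,a)$ be the box formed from the elementary cube $(p_S,a)$ and the point $p_{T\setminus S}$.

*(a) Modulo $I^{\otimes T}$, every $S$-box is the image under $\pi$ of a signed sum of $\tilde O(1)$ elements of level at least $|S|$.*

Use downward induction on $|S|$, the case $S=T$ being trivial. Subdivide the box. For each piece, change the coordinates outside $S$ one at a time until its base point lies in $P$. Each change costs one box of dimension $|S|+1$. This proves (a). Applying it with $S=\emptyset$ to representatives of the $H$-orbits defines $\phi$.

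*(b) Let $\mathcal K_S$ be the set of $x\in\mathbb Z[\mathcal G_S]$ for which $\pi x$ has zero $S$-marginal. It contains $\tilde O(1)$ $H$-orbits of vectors of norm $\tilde O(1)$, called basic, such that each $x\in\mathcal K_S$ is a signed sum of $\tilde O(\|x\|_1)$ basic vectors.*

Let $M=\mathbb Z[\Gamma\times\Sigma]$ be spanned by the arcs of the Cayley graph, and let $\delta:M\to I$ be the boundary map. Let $\eta:I\to M$ send $x^*$ to the binary path from $0$ to $x$. By binary addition, $1-\eta\delta$ sends each arc to a signed sum of $\tilde O(1)$ translates of the following cycles: commutation squares, the triangles $2^i+2^i=2^{i+1}$, and the binary paths for $v$ and $w$.

Let $x'$ be the projection of $x\in\mathcal K_S$ to $M^{\otimes S}$. Then $\delta^{\otimes S}x'=0$, so
$$x'=\sum_j\big((\eta\delta)^{\otimes(j-1)}\otimes(1-\eta\delta)\otimes1\otimes\dots\otimes1\big)x'.$$
This is a signed sum of $\tilde O(\|x\|_1)$ tensors with one of the listed cycles in one position and arcs elsewhere. These tensors form $\tilde O(1)$ $H$-orbits. Lift representatives to $\mathbb Z[\mathcal G_S]$, and declare all $H$-translates of the lifts basic.

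After subtracting such lifts, $x$ is a sum of $\tilde O(\|x\|_1)$ differences $(p,a)-(p',a)$ with $p_S=p'_S$. Here $p-p'$ lies in one of $O(1)$ fixed cosets of $\{h\in H:h_S=0\}$, an abelian group with at most $2t$ generators. Take as steps a representative of each coset and the binary multiples of these generators. Then $p'$ is joined to $p$ inside $P$ by $\tilde O(1)$ steps. Declaring the differences along single steps basic proves (b).

If $x$ is basic, then $\pi x$ is a sum of $\tilde O(1)$ boxes of dimension $|S|+1$. Indeed, moving all its boxes to the same coordinates outside $S$ makes their sum zero. By (a), we may add $\tilde O(1)$ elements of higher level to $x$ so that its image lies in $I^{\otimes T}$. Do this for orbit representatives, and let $\mathcal Q$ index the $H$-translates of the results. This defines $\psi$.

Finally, let $\pi x\in I^{\otimes T}$, and let $s$ be the lowest level in $x$. For $|S|=s$, only $\mathcal G_S$ contributes to the $S$-marginal of $\pi x$, and this marginal vanishes. By (b), subtracting $\tilde O(\|x\|_1)$ vectors $\pm\psi q$ removes level $s$. After at most $t$ rounds nothing remains. □

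**Proof of Theorem 4.1 for $u<k+t$.** Put $D=n^{1-\varepsilon}$. We first construct $Q_0=0,Q_1,\dots,Q_t$ with $\Delta(\partial\bar Q_s)=\tilde O(D)$ such that every $Y$ in question has the form
$$Y=\partial\bar y+\bar z,\qquad|y|\le Q_s,\quad z\in\Lambda_s.$$
Note that then $|\bar z|\le X_s:=X+\partial\bar Q_s$.

Suppose $s<t$ and $Q_s$ is given. For $|S|=s$, write the $S$-term of $z$ as $\sum_\omega\langle f_\omega,\omega\rangle$, where $\omega$ runs over a fixed basis of $W_S$. Taking marginals and using (C1) gives $\|\bar f_\omega\|_\infty=\tilde O(Dn^{t-1-s})$.

For $s\ge1$, apply Lemma 4.2 with $H=\Gamma^S$ and with subdivision as $R$. By translation invariance, $\|Rx_{\bar f}\|_\infty=\tilde O(\|\bar f\|_\infty)$. So $f_\omega$ is the value of an integer combination of elementary cubes whose sum over each orbit has absolute value at most $m_s=\tilde O(Dn^{t-1-s})$. Adding vectors $hz'-z'$ to $z$, with $h\in G$ and $z'\in\Lambda_s$, does not change $\bar z$. Hence we may assume that only fixed orbit representatives $c$ occur, with coefficients at most $m_s$ in absolute value. For $s=0$ there is only the empty cube, and the same holds with $m_0=\tilde O(Dn^{t-1}/w)$.

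For each $S,\omega,c$, choose $m_s$ independent uniform points $p\in\Gamma^u$. Each $\langle c,\omega\rangle_p$ is the boundary of $O(1)$ signed blocks, which use a corner of $c$ on $S$ and $p$ elsewhere. Add these blocks to $Q_s$ to form $Q_{s+1}$. By (1), $\langle c,\omega\rangle_p\equiv\langle c,\omega\rangle\pmod{\Lambda_{s+1}}$, so $Q_{s+1}$ gives the required representations.

Consider a face with $j$ points in the groups of $S$. In the developed family, $\tilde O(Dn^{t-1-j})$ members match these $j$ points. Each matches the other points with probability $g^{j+1-t}$. Chernoff's inequality gives $\Delta(\partial\bar Q_{s+1})=\tilde O(D)$.

It remains to treat $z\in\Lambda_t=\bigoplus_TI^{\otimes T}$, one type $T$ at a time. The value of a $T$-cube is the boundary of the $2^t$ signed blocks obtained by adding $k-t$ new vertices to its corners. By Lemma 3.1, it therefore suffices to find a multiset of $T$-cubes with two properties. Their developed corners have $\Delta=\tilde O(D)$, and each relevant $\bar z$ is the development of the value of a signed sub-multiset.

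For each orbit representative $p$ of type $T$, take $X_t(p)$ cubes $c(p,p')$ with independent uniform $p'$. Let $X'$ be the development of their other corners. Subtracting the values of suitable signed cubes of this family from $z$, we may assume $|\bar z|\le X'$. By (C1), every entry of $X'$ has expectation $\tilde O(D/n)$.

Take the maps of Lemma 4.3. There is a short map $R$ with $\psi R(c)=\phi(\text{value of }c)$ for all $T$-cubes $c$. Lemma 4.2 gives $y$ with
$$z=(1-\pi\phi)z+\pi\psi Ry,\qquad|\overline{Ry}|\le|R|\,x_{X'}+\tilde O(1).$$
Write each $(1-\pi\phi)[p]$ and each $\pi\psi q$ as the value of $\tilde O(1)$ signed cubes, compatibly with $H$. For each orbit of $p$, take $X'(p)$ copies of its cubes. For each orbit of $q$, take $\lceil(|R|x_{X'})(q)\rceil+\tilde O(1)$ copies of its cubes. These represent every relevant $\bar z$.

Their developed corners are bounded by $\Xi X'+\Xi_0$. Here $\Xi$ is a fixed nonnegative $H$-linear map with column sums $\tilde O(1)$, and $\Xi_0$ is an $H$-invariant vector of total weight $\tilde O(g^{t-1})$. Every $H$-orbit of faces with type inside $T$ has size $\Omega(g^{t-1})$. So $\Delta(\Xi_0)=\tilde O(1)$, and $\Xi$ sends the all-ones vector to a vector with $\Delta=\tilde O(n)$.

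Consequently each face has expected degree $\tilde O(D)$ in $X'+\Xi X'$. By (C1), each random cube contributes $\tilde O(1)$ to this degree. Chernoff's inequality completes the proof. □

### 4.3 From integral absorbers to packings

We need the following graphs of Montgomery.

**Lemma 4.4** [14]. *For every large $m$ there is a bipartite graph of maximum degree at most $100$, with classes $U$ and $V_1\cup V_2$, where $|U|=3m$ and $|V_1|=|V_2|=2m$, such that $U$ can be perfectly matched to $V'\cup V_2$ for every $m$-subset $V'$ of $V_1$.*

For small $m$ we use instead the complete bipartite graph with $|U|=m$, $|V_1|=2m$ and $V_2=\emptyset$.

**Construction 4.5** (Absorber Construction-II). *Let $X,F$ be invariant sets of edges with $\Delta(X),\Delta(F)\le n^{1-\varepsilon}$. There is an invariant set $A$, disjoint from $X\cup F$, with $\Delta(A)\le n^{1-\varepsilon''}$ for some $\varepsilon''>0$, with the following property. Whenever $Y\subseteq X$ and $Y\in\bar\Lambda$, we have $A+Y=\partial\bar{\mathcal B}$ for a set $\mathcal B$ of blocks.*

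**Proof.** Take $Q$ from Theorem 4.1, and regard $2Q$ as a list. We translate tokens freely within their orbits. For each $B$ on the list, place a token at each edge of $B$. An orbit representative $e$ with $(\partial\bar Q)(e)=m$ receives $2m$ tokens, which we identify with the set $V_1$ of Lemma 4.4. Place $|V_2|$ more tokens at $e$.

For each vertex of $U$, place an auxiliary token $\partial B-e$, and then a token $\partial B_f-f$ at each of its edges $f$. The union of the latter tokens is $\sum_f\partial B_f-\partial B+e$, and we call it an *antitoken*. Now place a private absorber for each of the following sets:

1. the union of the tokens belonging to one block on the list $2Q$;
2. the union of an antitoken and a token at $e$ that are adjacent in the bipartite graph.

Each of these sets is the boundary of $O(1)$ signed blocks, and each block involved is used $O(1)$ times. So a bounded number of applications of Lemma 3.1 puts all edges into distinct orbits outside $X\cup F$, with the required degree bound. Let $A$ be the development of everything placed, except the auxiliary tokens.

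Let $Y=\partial\bar y$ with $|y|\le Q$. Then $y+Q$ is a sublist of $2Q$, and its development covers $e$ exactly $m+Y(e)$ times. Absorb the tokens of the blocks outside this sublist by the absorbers in 1. At $e$ there remain $m+Y(e)$ tokens of $V_1$. If $Y(e)=1$, one of them forms a block with $e$. Match the other $m$, together with $V_2$, to the antitokens, and use the absorbers in 2. Each unused private absorber is itself decomposable. □

## 5 Main results

### 5.1 Packings with a prescribed leave

The next lemma plays the role of regularity boosting [9]. Its proof is a perturbation argument in the spirit of Bowditch and Dukes [1].

**Lemma 5.1.** *Let $F$ be an invariant set of edges with $\Delta(F)=o(n)$ and $E-F\in\bar\Lambda$. Then $E-F=\partial x$ for an invariant real vector $x$ with $0\le x\le O(1/d)$.*

**Proof.** Let $\mathsf M=\partial\partial^\top/d$. Split $\mathbb R[\Gamma]$ orthogonally into the constants and $\mathbb RI$. As in (1), $\mathsf M$ becomes a direct sum of copies of the matrices $\partial_S\partial_S^\top/\binom{u-t}{k-t}$. By Lemma 2.2(2), $\mathsf M$ has $O(1)$ distinct eigenvalues, and the nonzero ones are $\Theta(1)$.

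The orthogonal projection onto $\ker\mathsf M=\Lambda^\perp$ is $\Pi=\prod_\mu(1-\mathsf M/\mu)$, where $\mu$ runs over $1$ and the nonzero eigenvalues. The inverse of $\mathsf A=\mathsf M+\Pi$ is a polynomial in $\mathsf M$ of bounded degree with bounded coefficients. Hence it has bounded $\ell_\infty$ operator norm. Also $\mathsf AE=\kappa E$.

Let $\mathsf P$ be the coordinate projection onto $E\setminus F$. We have $\mathsf M(e,e)=1$ and $\mathsf M(e,e')=O(n^{-|e'\setminus e|})$, so (C1) gives $\|(1-\mathsf M)(1-\mathsf P)\|_\infty=o(1)$. Since $1-\mathsf M$ is a factor of $\Pi$, also $\|\Pi(1-\mathsf P)\|_\infty=o(1)$.

Define $\mathsf M'$ like $\mathsf M$, but using only blocks that avoid $F$. Replace the rows of $\mathsf A$ indexed by $E\setminus F$ with those of $\mathsf M'+\Pi\mathsf P$. This changes $\mathsf A$ by $o(1)$ in norm. So the new matrix sends some vector $z$ with all entries $1/\kappa+o(1)$ to $E$. In particular,
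$$\mathsf M'z+\mathsf P\Pi\mathsf Pz=E-F.$$
The vector $\Pi\mathsf Pz$ is orthogonal to $\mathsf M'z$ and to $E-F$. Taking inner products with it gives $\mathsf P\Pi\mathsf Pz=0$. Give each block $B$ avoiding $F$ the weight $\sum_{e\in\partial B}z(e)/d$, and average over $G$. □

**Lemma 5.2** [7, Theorem 1.2]. *Let $\eta=1/(100\kappa^2)$ and let $D$ be large. Let $\mathcal H$ be a $\kappa$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1/2}$, and at most $\exp(D^{\eta^2})$ edges. Take at most $\exp(D^{\eta^2})$ nonnegative weight functions $\omega$ on its edges, each with $\omega(\mathcal H)\ge D^{3/2}\max\omega$. Then some matching has weight $(1\pm D^{-\eta})\omega(\mathcal H)/D$ for every $\omega$.*

**Proof of Theorem 2.1.** Put $\beta=\min(\varepsilon,\eta/3)$. Take $X_0$ from Lemma 3.2 for tokens, with $p^C=n^{-\beta/3}$. By Lemma 3.1, extend $X_0\setminus L$ to a set $X$ that avoids $L$ and is the disjoint union of developed blocks, with $\Delta(X)\le n^{1-\Omega(1)}$. Take $A$ from Construction 4.5 for $X$, avoiding $L$, and put $F=L+X+A$. Since $X,A\in\bar\Lambda$, Lemma 5.1 applies to $F$ and gives $x$.

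Choose each block orbit with probability $n^{1/2}x(B)$. The chosen orbits form a $\kappa$-uniform hypergraph on the edge orbits outside $F$. By Chernoff's inequality and (C2), we may assume that its degrees are $n^{1/2}\pm n^{1/3}$ and its codegrees are at most $\log^2n$.

For each face $f$, weight a block orbit by the number of edges through $f$ that it covers. Apply Lemma 5.2 with $D=n^{1/2}+n^{1/3}$. We obtain a packing that covers all of $E-F$ except a set $U\in\bar\Lambda$ with $\Delta(U)\le n^{1-\eta/3}$.

Now apply Lemma 3.1 with $n^{1-\beta}$ as degree bound and $\gamma=n^{-\beta/3}$. It places a token inside $X_0\setminus L$ at one edge from each orbit in $U$. The resulting blocks cover $U$. The unused part $Y$ of $X$ lies in $\bar\Lambda$, so Construction 4.5 decomposes $A+Y$. □

### 5.2 Perfect codes

**Lemma 5.3.** *The conditions of Theorem 1.3 are necessary for all $u,v,w$.*

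**Proof.** In the development of a perfect code, each transversal $i$-set lies in $b_i$ blocks, and there are $b_0/w$ base blocks. This gives the divisibility conditions.

Let $v$ be odd and $w\equiv2\pmod4$. For a transversal $s$-set with time coordinates $l_1,\dots,l_s$, listed in the order of the groups, put $\chi=\prod_{i<s}(l_{i+1}-l_i)\bmod2$. This is constant on orbits. For each type, the number of orbits with $\chi=1$ is $v^s(w/2)^{s-1}$, which is odd.

The sum of $\chi$ over the $s$-subsets of a transversal $(s+1)$-set is even. Indeed, each product of all but one of the $s$ consecutive differences occurs twice in its expansion.

Suppose that $k-t$ is odd. Add this identity, with $s=t$, over the $(t+1)$-subsets of a block that contain its first point. Each edge of the block is counted once or $k-t$ times. So $\chi$ has even sum on every block, and $\binom ut$ must be even. This excludes (P1).

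Now assume (P2) and put $s=s_0$. Fix a transversal $s$-set, and count the blocks of each type through it. These counts satisfy a nonsingular system, by Lemma 2.2(1). So they all equal $\mu=g^{t-s}/\binom{u-t}{k-t}$. Since $b_s=\mu\binom{u-s}{k-s}$, the integer $\mu$ is odd.

Restrict the base blocks of one type to $s+1$ of their groups. If $w\equiv2\pmod4$, summing the identity above shows that $(s+1)\mu$ is even, a contradiction. If $s=2$, sum $(l_2-l_1)+(l_3-l_2)+(l_1-l_3)=0$ instead. This gives $3\mu v^2w/2\equiv0\pmod w$, again a contradiction. □

**Lemma 5.4.** *Under the conditions of Theorem 1.3, $E\in\bar\Lambda$.*

**Proof.** *Step 1.* For $|S|=s\le t$ put $z_S=g^{t-s}\sum_{T\supseteq S}T$. Then $z_S|_{S'}=g^{|S'|-s}z_{S'}$. Call the degree of a vector at an $i$-set $S'\supseteq S$, divided by $\binom{k-i}{t-i}$, its *normalised degree*. For $\partial_Sy$, this is the signed number of members of $y$ containing $S'$. For $z_S$, it is $g^{i-s}b_i$.

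If $s\ge s_0$, Lemma 2.2(1) gives $z_S\in W_S$, and $z_S\in2W_S$ when $g$ and $b_s$ are even. If $s_0\ge0$, nonsingularity shows that the number $\mu$ in Lemma 5.3 is an integer. For $s\le s_0$ we then have $z_S=\mu g^{s_0-s}\partial_S\sum_{K\supseteq S}K$. So $z_S\in wW_S$ for $s<s_0$. In all cases $z_\emptyset\in wW_\emptyset$; for $s_0\le0$ this uses $w\mid b_0$.

With $\nu=\sum_{x\in\Gamma}x^*$, we have
$$E=\sum_S\langle\nu^{\otimes S},z_S\rangle\in\Lambda.$$
In any $G$-module, write $a\sim b$ if $a-b$ is a development plus $w$ times an element. It suffices to prove $E\sim0$ in $\Lambda$. For if $E=\bar y+wy'$, then $y'$ is invariant and $wy'=\overline{y'}$.

*Step 2.* By (1), the map $\theta\mapsto\langle\theta,z_S\rangle$ commutes with $G$ modulo $w\Lambda$, so it preserves $\sim$. Tensoring with a vector that is invariant modulo $w$ also preserves $\sim$.

Put $\nu_0=\sum_{h\in G}h^*$ and $\omega_S=\langle\nu_0^{\otimes S},z_S\rangle$. Both $\nu$ and $\nu_0$ are invariant modulo $w$, and $\nu-v\nu_0$ is the development of $\sum_{a\in Z_v}(a,0)^*$. So $E\sim\sum_Sv^{|S|}\omega_S$. By (1), the development of $\langle1,z_\emptyset/w\rangle$ is $\omega_\emptyset+v\sum_i\omega_{\{i\}}$ modulo $w\Lambda$. Hence
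$$E\sim\sum_{|S|\ge2}v^{|S|}\omega_S.\tag{2}$$

Let $I_G=I\cap\mathbb Z[G]$, and let $\iota=(0,1)$ generate $G$. The map $a\mapsto\overline{[0]\otimes a}$ sends $I_G$ to invariant vectors of $I\otimes I$. It sends $I_G^2$, the square of this ideal in the group ring, to developments of vectors of $I\otimes I$. It sends $\nu_0$ to $\nu_0\otimes\nu_0$ modulo $w$. Let $\theta_2$ be the image of $\iota^*$.

Since $(j\iota)^*\equiv j\,\iota^*\pmod{I_G^2}$, we get $\nu_0\otimes\nu_0\sim\binom w2\theta_2$. Similarly, interchanging the two factors takes $\theta_2$ to a vector $\sim-\theta_2$. Let $\theta_s$ be the tensor product of $\lfloor s/2\rfloor$ copies of $\theta_2$ and, for odd $s$, one copy of $\nu_0$. For any ordering of $S$,
$$\omega_S\sim\tbinom w2^{\lfloor s/2\rfloor}\langle\theta_s,z_S\rangle.$$
So all terms of (2) are $\sim0$ if $w$ is odd or $v$ is even.

From now on let $v$ be odd and $w$ even, so that $\binom w2\equiv w/2\pmod w$ and $2\omega_S\sim0$. Call $s\in\{2,\dots,t\}$ *critical* if $s\ge s_0$, $b_s$ is odd, and either $s\le3$ or $w\equiv2\pmod4$. If $s$ is not critical, then $\omega_S\sim0$. If it is critical, then $\omega_S\sim(w/2)\langle\theta_s,z_S\rangle$. We must show that $\sum_{|S|=s}\omega_S\sim0$ for each critical $s$.

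*Step 3.* Let $|R|=s-1$ and $\zeta\in W_R$. We claim that
$$\zeta|_{R+j}\equiv c_jz_{R+j}\pmod{2W_{R+j}}\ \text{ for all }j\notin R\quad\Longrightarrow\quad\sum_jc_j\omega_{R+j}\sim0.\tag{3}$$
Define $\Psi:I^{\otimes R}\otimes\mathbb Z[G]\to\Lambda$ by $\Psi(\theta\otimes[h])=\langle\theta,\zeta\rangle_{(h,\dots,h)}$. This map commutes with $G$, and its domain is a free $\mathbb Z[G]$-module. Since $\theta_s$ is invariant modulo $w$, it is $\sim0$ in this module. So $\Psi(\theta_s)\sim0$.

For $|S'|>s$, the hypothesis gives $\zeta|_{S'}\in2W_{S'}$. Hence (1) yields $\Psi(\theta_s)\equiv\sum_jc_j\langle\theta_s,z_{R+j}\rangle\pmod{2\Lambda}$. Multiplying by $w/2$ proves (3).

If $s=s_0$, then $s$ is odd because (P2) fails. Apply (3) to $\zeta=\mu\,\partial_R\sum_{K\supseteq R}K$, for which all $c_j=1$. Sum over all $R$ with $1\notin R$. Each $S$ is counted once or $s$ times, which settles this case.

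*Step 4.* Let $s>s_0$, and put $m=k-s$ and $\ell=t-s$. Thus $u\ge s+m+\ell+1$. For $1\le i\le\ell$ we have $\binom mib_s=g^i\binom{u-s}ib_{s+i}$, so $\binom mi$ is even.

Suppose that $\binom mi$ is even for $1\le i\le\ell'$, and that $|U|=m+\ell'$. For $0\le i\le\ell'$, an $i$-subset of $U$ lies in $\binom{m+\ell'-i}{\ell'}\equiv\binom{\ell'-i}{\ell'}\pmod2$ of the $m$-subsets $V$ of $U$. This number is odd only for $i=0$. Likewise, the normalised degrees of $z_S$ are odd only at $S$. By Lemma 2.2(1), classes in $W_S/2W_S$ are determined by the parities of the normalised degrees. We use this in two ways.

- Take $\ell'=\ell$, and $U$ disjoint from $R+j+j'$. Then $\zeta=\partial_R\sum_V\big((R+j)\cup V-(R+j')\cup V\big)$ satisfies (3) with only $c_j$ and $c_{j'}$ odd. So all $\omega_S$ with $|S|=s$ are equivalent, and their sum is $\sim\binom us\omega_S$.
- If $\binom m{\ell+1}$ is even, take $\ell'=\ell+1$, and $U$ disjoint from $S=R+j$. Then $\zeta=\partial_R\sum_V(S\cup V)$ satisfies (3) with only $c_j$ odd. So $\omega_S\sim0$.

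There remains the case that $\binom m{\ell+1}$ is odd. By Lucas' theorem, $\ell+1$ is then the largest power of $2$ dividing $m$. If $\ell\ge1$, it is also the largest power of $2$ dividing $\binom m\ell$, which is a multiple of the $2$-part of $g^\ell$. So either $\ell=0$ and $m$ is odd, or $\ell=1$ and $m\equiv w\equiv2\pmod4$. In both cases $k-t$ is odd.

If $w\equiv2\pmod4$, then $\binom ut$ is even because (P1) fails. This settles $\ell=0$. For $\ell=1$, the number $b_s=g(u-t+1)/m$ is odd, so $u-t+1$ is odd. Then $\binom u{t-1}=t\binom ut/(u-t+1)$ is even, as required.

If $4\mid w$, then $s=t$ and $u>k$. Now $\zeta=(R+j)-(R+j')$ lies in $W_R$. The relation $\Psi(\theta_t)\sim0$ says that moving one factor of $\theta_t$ from group $j$ to an unused group $j'$ does not change its class. This holds for any factor. Three such moves interchange the first two factors, which negates the class. Thus $2\langle\theta_t,z_T\rangle\sim0$, and so $\omega_T\sim0$. □

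**Proof of Theorem 1.3.** Combine Lemmas 5.3 and 5.4 with Theorem 2.1 for $L=\emptyset$. □

### 5.3 The case of $\lambda=1$

Now $t=2$. Call the $uv$ point orbits *rows*. An invariant set of edges is a multigraph on the rows, in which the edges between two rows have distinct *labels* in $Z_w$, namely their time differences. Its *count vector* records the number of edges between each two groups.

**Lemma 5.5.** *An invariant set $Z$ of edges lies in $\bar\Lambda$ in each of the following cases.*

*(1) $u>k$; all row degrees are divisible by $k-1$; the count vector is in $W_\emptyset$; and, if $k$ is odd and $w$ is even, the number of odd labels is even.*

*(2) $u=k$; each row has the same degree towards every other group; and the labels between any two groups sum to zero.*

**Proof.** By duality, it suffices to show that every invariant function $f:E\to\mathbb R/\mathbb Z$ vanishing on $\Lambda$ sums to zero over the orbits in $Z$. Since $f$ kills $I\otimes I$, on the type $\{i,j\}$ it has the form $\alpha_{ij}(x)+\alpha_{ji}(y)+c_{ij}$ with $\alpha_{ij}(0)=0$.

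Evaluating on blocks shows that $c$ kills $W_\emptyset$, and that $\sum_{j\in K\setminus\{i\}}\alpha_{ij}=0$ for every $k$-set $K\ni i$. Invariance gives $\alpha_{ij}(a,l)=\alpha_{ij}(a,0)+l\chi_{ij}$, where $\chi_{ji}=-\chi_{ij}$ and $w\chi_{ij}=0$. Case (2) follows, since its count vector is constant.

If $u>k$, then $\alpha_{ij}$ does not depend on $j$ and is killed by $k-1$. So all $\chi_{ij}$ equal one element $\chi$ with $2\chi=w\chi=(k-1)\chi=0$. Case (1) follows. □

The leave of a packing with $J-j$ base blocks has row degrees
$$\rho+(k-1)a_x,\qquad a_x\ge0,\qquad\sum_xa_x=\sigma+kj.\tag{4}$$
Conversely, a packing whose leave has these degrees has $J-j$ base blocks.

**Lemma 5.6.** *$\Phi(u\times v\times w,k,1)\le J^*$ for all $u,v,w$.*

**Proof.** By (4), $\Phi\le J$. Suppose that $\rho=0$ and that there are $J$ base blocks. If $\sigma=0$, the code is perfect, and Lemma 5.3 excludes (E1) and (E3). Note that $u=k$ forces $\rho=\sigma=0$.

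If $\sigma>0$, the leave meets at most $\sigma$ rows, each of degree at least $k-1$. So $(\sigma-1)w\ge k-1$, which excludes (E2). If equality holds, the leave contains all $w$ edges between any two of $\sigma$ rows.

In the situation of (E3), this leave has $\binom\sigma2w/2$ odd labels, while $E$ has $\binom u2v^2w/2$. A block with $i$ odd time coordinates has $i(k-i)$ odd labels, which is an even number. Hence $\binom\sigma2+v\binom u2$ is even, a contradiction. □

**Proof of Theorem 1.2.** By Theorem 2.1 and Lemma 5.6, it suffices to find $L$ of bounded degree that satisfies (4) with $j=J-J^*$, and has $E-L\in\bar\Lambda$. We use Lemma 5.5, with three preliminary observations.

First, when $w$ is even, the parity condition can be met if some pair of rows has multiplicity in $L$ strictly between $0$ and $w$. We choose one of its labels to be $0$ or $1$ as needed.

Second, for $u\ge k+2$ the condition on the count vector follows from (4) and Lemma 2.2(1).

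Third, let $u=k+1$. Then $c=(v\rho-\sigma)/k=v^2w+J-2vr$ is an integer greater than $-1$, so $c\ge0$. In particular, $\rho=0$ forces $\sigma=0$. Let $A_1,\dots,A_u\in\{0,1\}$ have sum $\sigma$, and suppose that $L$ has $c+A_i+A_j$ edges between groups $i$ and $j$. Then group $i$ has total degree $v\rho+(k-1)A_i$. The count vector of $E-L$ is in $W_\emptyset$, since it is obtained by taking the $k$-set that omits $i$ with coefficient $J-vr+A_i$.

*Case 1: $\rho=\sigma=0$.* If $J^*=J$, Theorem 1.3 gives a perfect code. Otherwise let $L$ be a complete graph on $k$ rows from distinct groups. If $u=k$, then $v$ is odd and $w$ is even; give every edge the label $w/2$ and use Lemma 5.5(2). If $u>k$, use Lemma 5.5(1). The count vectors of both $E$ and $L$ are in $W_\emptyset$.

*Case 2: $\rho>0$.* Here $u>k$. Put $a_x=1$ on $\sigma$ rows from distinct groups, and $a_x=0$ elsewhere. There is a loopless multigraph on the groups with the resulting total degrees. For $u=k+1$, use the one described above. For $u\ge k+2$, the degree sum $u(u-1)v^2w-k(k-1)J$ is even, and $v\rho+k-1\le(u-1)v\rho$. Distribute the ends of its edges among the rows according to (4).

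All row degrees lie between $1$ and $2k$. If $w>2k$, all multiplicities are below $w$ and we are done.

If $w\le2k$, then $uv$ is large, and we remove repeated edges. Given a repeated edge $xy$, choose an edge $x'y'$ with neither end equal or adjacent to $x$ or $y$. Name its ends so that $xy'$ and $x'y$ join different groups, and replace $xy,x'y'$ by these two edges. When $u=k+1$, the number $c$ is large, so we can take $x'$ and $y'$ in the groups of $x$ and $y$. This preserves the count vector. Eventually $L$ is simple, and the parity condition can be met.

*Case 3: $\rho=0$ and $\sigma>0$.* Here $u\ge k+2$, and $\sigma(k-1)$ is even.

If $J^*=J$, take a $(k-1)$-regular multigraph on $\sigma$ rows from distinct groups, with multiplicities as equal as possible. When $(\sigma-1)w>k-1$, they are at most $w$, and the smallest lies strictly between $0$ and $w$. When $(\sigma-1)w=k-1$, the parity condition holds by the count in Lemma 5.6, because (E3) fails.

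If $J^*=J-1$, take a simple $(k-1)$-regular graph on $k+\sigma$ vertices. If $u\ge k+\sigma$, put its vertices in distinct groups. Otherwise $\sigma\ge2$, so $w<k$ and $v$ is large. Then colour the graph properly with $k$ colours, and put each colour class on distinct rows of its own group. In both cases the parity condition can be met. □

## 6 Concluding remarks

Taking $v=1$ gives two-dimensional codes with at most one pulse per wavelength (AM-OPPW), see [16]. So our theorems have the following consequence.

**Theorem 6.1.** *Let $u\ge k\ge3$ and $uw\ge n_0(k)$, and put $v=1$. An optimal AM-OPPW 2-D $(u\times w,k,1)$-OOC has $J^*$ codewords. For $\lambda\le k-2$, a perfect AM-OPPW 2-D $(u\times w,k,\lambda)$-OOC exists exactly under the conditions of Theorem 1.3.*

Unlike Theorem 1.1, Theorem 1.2 must allow exceptions when $k\ge4$. For example, $\Phi(4\times6\times1,4,1)<36=J^*$, since there is no pair of orthogonal Latin squares of order six. Listing the exceptions for every $k$ would decide the existence of projective planes, which is the case $u=k=v+1$, $w=1$. We have not computed $n_0(k)$.

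For $\lambda\ge2$, we have not determined the optimal size when no perfect code exists. Theorem 2.1 reduces the existence of a code with any given sparse leave to a system of linear equations over the integers.
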